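# A short proof of the Ashton–Doust theorem on compact AC(σ) operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ashton and Doust proved that certain series of disjoint projections, with coefficients on finitely many rays, converge to compact $AC(\sigma)$ operators. We prove their theorem in half a page, directly from the definitions. The partial sums of the functional calculus are homomorphisms, and one summation identity shows that they converge to a bounded map. No approximation theorem in $AC(\sigma)$, auxiliary norm or result on well-bounded operators is needed. The proof also gives an estimate with the best possible constant.

## 1. Introduction

Let $X$ be a complex Banach space, and let $\theta_1,\dots,\theta_N\in[0,2\pi)$ be distinct. For $1\le n\le N$ and $m\ge1$, let $\lambda_{n,m}\in\mathbb C$ and $E_{n,m}\in B(X)$ satisfy the following conditions.

- **(H1)** $\lambda_{n,m}$ lies on the ray $\{te^{i\theta_n}:t\ge0\}$.
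- **(H2)** For each $n$, we have $|\lambda_{n,1}|>|\lambda_{n,2}|>\cdots$ and $\lambda_{n,m}\to0$ as $m\to\infty$.
- **(H3)** The $E_{n,m}$ are finite rank projections. They are disjoint, meaning that the product of two with different indices is zero. There is a constant $K$ such that $\|E_{n,1}+\dots+E_{n,m}\|\le K$ for all $n,m$.

Put $\sigma=\{0\}\cup\{\lambda_{n,m}:1\le n\le N,\ m\ge1\}$. List the indices $(n,m)$ by decreasing $|\lambda_{n,m}|$, breaking ties by increasing $\theta_n$.

**Theorem** (Ashton and Doust [2, Theorem 5.1]). *Under (H1)–(H3), the series*
$$T=\sum_{n,m}\lambda_{n,m}E_{n,m},$$
*taken in this order, converges in operator norm, and $T$ is a compact $AC(\sigma)$ operator.*

### Previous work

Cheng and Doust [4, 5] characterized compact well-bounded operators as sums of disjoint projections. This is the case of real spectrum. Doust and Walden [8] obtained a series representation for compact $AC$ operators, a class that includes the compact $AC(\sigma)$ operators. The theorem above, the main result of [2], is a partial converse to that representation.

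The only earlier proof that I know is the original one. It defines the functional calculus $\Psi$ by a conditionally convergent series and then makes three separate arguments.

1. *Convergence* follows from a Cauchy estimate based on summation by parts [2, Lemma 4.4].
2. *Boundedness* is proved by splitting $f\in AC(\sigma)$ into a constant and pieces supported on the rays. A limiting argument puts these pieces in $AC(\sigma)$, and affine invariance and a lemma of Cheng and Doust bound each one. The bounds are combined using the easier half of an equivalence between the variation norm and a "spoke norm" [2, Proposition 4.3].
3. *Multiplicativity* is checked for functions constant near $0$ and extended by continuity. This requires such functions to be dense in $AC(\sigma)$. Density follows from the cut-off estimates of [2, Section 3], which use extension and lattice theorems for $AC(\sigma)$. It also follows from the harder half of the spoke norm equivalence [6, proof of Proposition 5.5].

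### What is new

The contribution of this note is a proof that removes the function theory in items 2 and 3. The idea is to approximate the homomorphism instead of the function. Every partial sum of the series for $\Psi$ is already multiplicative on *all* functions, so multiplicativity follows from convergence. Convergence and boundedness both follow from the single identity (3) below.

That identity is a form of Abel's classical summation by parts, the device behind item 1, and I claim no novelty for the device. The point is that it suffices for the whole theorem.

Section 3 contains the entire proof and uses only the definitions in Section 2. It gives
$$\|\Psi(f)\|\le |f(0)|+NK\operatorname{var}(f,\sigma),$$
in place of the bound $(2N+1)K\|f\|_{BV(\sigma)}$ in [2]. Section 4, which is not needed for the theorem, shows that the constant $NK$ is optimal and that (H3) is necessary. It also recovers the density statement in item 3 as a consequence.

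## 2. Definitions

The following definitions are due to Ashton and Doust [1, 3]. We use the equivalent formulation in [7, Section 2].

For a finite list $S=[z_0,\dots,z_k]$ of points of $\sigma$, let $\gamma_S:[0,1]\to\mathbb C$ be the polygonal path joining them in order. The *variation factor* $\operatorname{vf}(S)$ is the maximum, over all lines $\ell$, of the number of connected components of $\gamma_S^{-1}(\ell)$. For $f:\sigma\to\mathbb C$, put
$$
\operatorname{var}(f,\sigma)=\sup_S\frac1{\operatorname{vf}(S)}\sum_{j=1}^k|f(z_j)-f(z_{j-1})|,
\qquad
\|f\|_{BV(\sigma)}=\|f\|_\infty+\operatorname{var}(f,\sigma).
$$
The functions of finite norm form the Banach algebra $BV(\sigma)$, and $AC(\sigma)$ is the closure in $BV(\sigma)$ of the polynomials in $z$ and $\bar z$. In particular, every $f\in AC(\sigma)$ is a uniform limit of polynomials, and so is continuous.

Write $\mathrm{id}(z)=z$. An operator $T$ is an *$AC(\sigma)$ operator* if there is a bounded unital algebra homomorphism $\Psi:AC(\sigma)\to B(X)$ with $\Psi(\mathrm{id})=T$.

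## 3. Proof of the theorem

**Step 1: the partial sums are homomorphisms.** For $f\in AC(\sigma)$ and a tuple $M=(M_1,\dots,M_N)$ of nonnegative integers, put
$$
\Psi_M(f)=f(0)I+\sum_{n=1}^N\sum_{j=1}^{M_n}\bigl(f(\lambda_{n,j})-f(0)\bigr)E_{n,j}.\tag{1}
$$
The finitely many projections in (1) are disjoint, so $X$ is the direct sum of their ranges and their common kernel. The operator $\Psi_M(f)$ acts as the scalar $f(\lambda_{n,j})$ on the range of $E_{n,j}$, and as $f(0)$ on the common kernel. Hence $\Psi_M$ is a unital algebra homomorphism.

**Step 2: they converge.** Fix $f\in AC(\sigma)$, and put
$$d_{n,m}=f(\lambda_{n,m})-f(\lambda_{n,m+1}),\qquad P_{n,m}=E_{n,1}+\dots+E_{n,m},\qquad P_{n,0}=0.$$
By (H1) and (H2), the path through $\lambda_{n,1},\dots,\lambda_{n,k}$ traverses a line segment once, so its variation factor is $1$. This gives the first relation below. The second is a telescoping sum, since $f$ is continuous at $0$:
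$$
\sum_{m\ge1}|d_{n,m}|\le\operatorname{var}(f,\sigma),
\qquad
f(\lambda_{n,j})-f(0)=\sum_{m\ge j}d_{n,m}.\tag{2}
$$
Substitute the second relation in (1), and interchange the finite sum over $j$ with the sum over $m$:
$$
\Psi_M(f)=f(0)I+\sum_{n=1}^N\sum_{m\ge1}d_{n,m}P_{n,\min(m,M_n)}.\tag{3}
$$
Now define
$$\Psi(f)=f(0)I+\sum_{n=1}^N\sum_{m\ge1}d_{n,m}P_{n,m}.$$
Since $\|P_{n,m}\|\le K$, the series converges absolutely by (2), and
$$
\|\Psi(f)\|\le|f(0)|+NK\operatorname{var}(f,\sigma).\tag{4}
$$
Its terms with $m\le M_n$ agree with those of (3). Therefore
$$
\|\Psi(f)-\Psi_M(f)\|\le2K\sum_{n=1}^N\sum_{m>M_n}|d_{n,m}|\longrightarrow0
\quad\text{as }\min_nM_n\to\infty.\tag{5}
$$

**Step 3: conclusion.** By (5), $\Psi$ is a pointwise norm limit of unital homomorphisms, so it is a unital homomorphism. By (4), it is bounded. Thus $\Psi(\mathrm{id})$ is an $AC(\sigma)$ operator.

By (H2), the prescribed order lists the indices on each ray by increasing $m$, and every index has only finitely many predecessors. So the partial sums of $\sum\lambda_{n,m}E_{n,m}$ are operators $\Psi_M(\mathrm{id})$ with $\min_nM_n\to\infty$. By (5), they converge in norm to $T=\Psi(\mathrm{id})$. They have finite rank, so $T$ is compact. $\blacksquare$

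## 4. Complements

### 4.1. Other orders and other curves

For $f=\mathrm{id}$, the sums in (5) telescope and give the error bound
$$
\Bigl\|T-\sum_{n=1}^N\sum_{m=1}^{M_n}\lambda_{n,m}E_{n,m}\Bigr\|\le2K\sum_{n=1}^N|\lambda_{n,M_n+1}|.
$$
Thus the $N$ sequences may be interleaved in any way that preserves the order within each.

The rays are also inessential. In place of (H1) and (H2), assume only that, for each $n$,
$$\lambda_{n,m}\to0\qquad\text{and}\qquad v_n:=\sup_k\operatorname{vf}[\lambda_{n,1},\dots,\lambda_{n,k}]<\infty.$$
For example, $v_n\le2$ for distinct points taken in order along a circular arc. The inequality in (2) then acquires a factor $v_n$, and the rest of the argument is unchanged. So the theorem holds for every interleaving as above, with $N$ replaced by $v_1+\dots+v_N$ in (4).

### 4.2. Two facts about indicator functions

From now on we assume (H1) and (H2) again. The remaining results use two standard facts.

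**(a)** *The indicator function $e_{n,m}$ of $\{\lambda_{n,m}\}$ belongs to $AC(\sigma)$.* The point is isolated in $\sigma$, so $e_{n,m}$ is the restriction of a $C^\infty$ function on the plane. All such restrictions lie in $AC(\sigma)$ by [1, Proposition 4.7].

**(b)** *If $H$ is a closed half-plane, then $\operatorname{var}(\chi_{H\cap\sigma},\sigma)\le1$.* Given a list $S$, move the boundary of $H$ slightly outward to a line $\ell$ that strictly separates the points of $S$ in $H$ from those outside $H$. Each step of $S$ at which the indicator changes value contributes its own component of $\gamma_S^{-1}(\ell)$. So there are at most $\operatorname{vf}(S)$ such steps.

### 4.3. The constant is optimal

**Proposition 1.** *For every $N\ge1$ and $K\ge1$, there are data satisfying (H1)–(H3), and a nonconstant $f\in AC(\sigma)$, for which (4) is an equality.*

*Proof.* Let $\lambda_{n,m}=(1+in)/m$, and let $X=\ell^1(\sigma)$ with unit vectors $\delta_z$. Define
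$$
E_{n,1}x=\bigl(x(\lambda_{n,1})+Kx(0)\bigr)\delta_{\lambda_{n,1}},
\qquad
E_{n,m}x=x(\lambda_{n,m})\,\delta_{\lambda_{n,m}}\quad(m\ge2).
$$
These are disjoint rank one projections. For $m\ge1$ we have $\|P_{n,m}\delta_0\|=K$, and $\|P_{n,m}\delta_z\|\le1$ for $z\ne0$. Hence $\|P_{n,m}\|=K$.

Let $f=\sum_ne_{n,1}$, the indicator of $\sigma\cap\{\operatorname{Re}z\ge1\}$. Then $f(0)=0$, and (a) and (b) give $f\in AC(\sigma)$ and $\operatorname{var}(f,\sigma)\le1$. So the right side of (4) is at most $NK$. On the other hand, $\Psi(f)=\sum_nE_{n,1}$, so $\|\Psi(f)\|\ge\|\Psi(f)\delta_0\|=NK$. $\blacksquare$

### 4.4. Density and the converse

Part (i) of the next proposition is the known density statement on which the original proof relies. Part (ii) shows that the theorem produces every compact $AC(\sigma)$ operator for these sets $\sigma$. Compare [4, 5] for real spectrum, and [8] for a general representation in a different order.

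**Proposition 2.** *Assume (H1) and (H2).*

*(i) The functions constant near $0$ are dense in $AC(\sigma)$.*

*(ii) Every compact $AC(\sigma)$ operator $T$ equals $\sum\lambda_{n,m}E_{n,m}$ for some projections satisfying (H3).*

*Proof.* The set $\{\lambda_{n,1},\dots,\lambda_{n,m}\}$ is the intersection of $\sigma$ with a closed half-line, and a closed half-line is an intersection of three closed half-planes. By (b) and submultiplicativity of the norm,
$$\|e_{n,1}+\dots+e_{n,m}\|_{BV(\sigma)}\le2^3=8.\tag{6}$$
So the rank one projections $g\mapsto e_{n,m}g$ on the Banach space $AC(\sigma)$ satisfy (H3). Apply (5) to them, and evaluate at the constant function $1$. For each $f\in AC(\sigma)$, the functions
$$
\Psi_M(f)1=f(0)+\sum_{n=1}^N\sum_{m=1}^{M_n}\bigl(f(\lambda_{n,m})-f(0)\bigr)e_{n,m}
$$
therefore converge in $AC(\sigma)$ as $\min_nM_n\to\infty$. They converge pointwise to $f$, so their norm limit is $f$. Each is constant near $0$, which proves (i). Taking $f=\mathrm{id}$ gives
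$$\mathrm{id}=\sum_{n,m}\lambda_{n,m}e_{n,m}\quad\text{in }AC(\sigma).\tag{7}$$

For (ii), let $\Phi$ be an $AC(\sigma)$ functional calculus for $T$, and put $E_{n,m}=\Phi(e_{n,m})$. These are disjoint projections, and (6) gives the bound in (H3) with $K=8\|\Phi\|$. Each $E_{n,m}=\lambda_{n,m}^{-1}TE_{n,m}$ is a compact projection, so it has finite rank. Applying $\Phi$ to (7) gives $T=\sum\lambda_{n,m}E_{n,m}$. $\blacksquare$

## References

Numbering in [2], [6] and [7] refers to the arXiv versions.

[1] B. Ashton and I. Doust, *Functions of bounded variation on compact subsets of the plane*, Studia Math. **169** (2005), 163–188.

[2] B. Ashton and I. Doust, *Compact $AC(\sigma)$ operators*, arXiv:0807.1052 (2008).

[3] B. Ashton and I. Doust, *$AC(\sigma)$ operators*, J. Operator Theory **65** (2011), 255–279.

[4] Q. Cheng and I. Doust, *Well-bounded operators on nonreflexive Banach spaces*, Proc. Amer. Math. Soc. **124** (1996), 799–808.

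[5] Q. Cheng and I. Doust, *Compact well-bounded operators*, Glasgow Math. J. **43** (2001), 467–475.

[6] I. Doust and S. Al-shakarchi, *Isomorphisms of $AC(\sigma)$ spaces for countable sets*, arXiv:1710.09073 (2017).

[7] I. Doust, M. Leinert and A. Stoneham, *The Banach algebras $AC(\sigma)$ and $BV(\sigma)$*, arXiv:2206.00986 (2022).

[8] I. Doust and B. L. Walden, *Compact $AC$-operators*, Studia Math. **117** (1996), 275–287.
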